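# A two-point proof that Łojasiewicz exponent one half implies Morse–Bott

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan proved that an analytic function on a Banach space is Morse–Bott near a critical point if its Hessian there is Fredholm of index zero and it satisfies the Łojasiewicz gradient inequality with exponent 1/2. We give a short proof. It evaluates the inequality at the two ends of a line segment and then applies the inverse function theorem once. It uses no splitting lemma, reduced function, order of vanishing or gradient flow. It applies to $C^2$ functions, including at saddle points, and on Hilbert spaces it needs no Fredholm hypothesis.

## 1. Introduction

### 1.1 The theorem

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, and let $Y$ be a Banach space continuously embedded in $X^*$. The basic case is $Y=X^*$. Write $\langle v,y\rangle=y(v)$, and scale the norm of $Y$ so that $|\langle v,y\rangle|\le\|v\|\,\|y\|$. Elements of $Y$ are always measured in the norm of $Y$. For a subspace $L\subset X$, put
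$$L^\perp=\{y\in Y: y|_L=0\}.$$

Throughout, $U\subset X$ is an open neighborhood of $0$, and $f:U\to\mathbb K$ is differentiable with $f(0)=0$ and $f'(0)=0$. We assume that
$$M=f':U\to Y$$
is of class $C^r$, where $r\in\{1,2,\dots,\infty,\omega\}$ and $C^\omega$ means analytic. Put
$$A=M'(0),\qquad K=\ker A.$$
Since $f$ is $C^2$, each Hessian $M'(x)$ is symmetric: $\langle v,M'(x)u\rangle=\langle u,M'(x)v\rangle$. In particular,
$$\operatorname{Ran}M'(x)\subset(\ker M'(x))^\perp. \tag{1}$$

The Łojasiewicz inequality with exponent $1/2$ says that, for some $c>0$,
$$|f(x)|\le c\,\|M(x)\|^2\qquad\text{for all }x\in U. \tag{Ł}$$

**Theorem 1.** *Assume that (Ł) holds, that $A:X\to Y$ is Fredholm of index zero, and that $Y$ separates the points of $K$ (which is automatic if $Y=X^*$). Then $0$ has an open neighborhood $V$ such that $S=\{x\in V:f'(x)=0\}$ is a connected $C^r$ submanifold and, for every $x\in S$,*
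$$\ker M'(x)=T_xS,\qquad \operatorname{Ran}M'(x)=(T_xS)^\perp. \tag{2}$$

For $Y=X^*$ and $f$ analytic, this is exactly Feehan's main theorem [F, Theorem 1], and it contains [F, Corollary 3]. Indeed, if $X_0$ is a closed complement of $T_xS$, then $(T_xS)^\perp$ is the space denoted $X_0^*$ in his definition of a Morse–Bott function [F, Definition 1.5].

For general $Y$, it is his version for gradient maps [F, Theorem 2], with a misprint in the range condition corrected and two hypotheses made explicit. These are the separation condition and the convention that the regularity of $M$ is measured in $Y$. Section 4 shows that the statement is false if either is omitted.

### 1.2 Earlier proofs

I know of three proofs of the theorem or of substantial cases of it.

**Feehan [F]** first proves a splitting lemma on Banach spaces. Its proof applies the implicit and inverse function theorems several times, once in a space of operators. The lemma writes $f$, in new coordinates, as a quadratic form plus an analytic function $g$ on $K$. Further lemmas transfer (Ł) to $g$, and a comparison of orders of vanishing gives $g\equiv0$.

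**Amdeberhan and Hà [AH, §2]** give the simplest earlier proof in Banach spaces that I know, for real analytic $f$. They replace the splitting lemma by Lyapunov–Schmidt reduction. They construct a reduced function $\Gamma$ on $K$, compare $\Gamma'$ with $M$, and transfer (Ł) to $\Gamma$. They then check that $\Gamma''(0)=0$ and use the leading Taylor term to show that $\Gamma\not\equiv0$ forces an exponent of at least $2/3$. Finally, they deduce the Morse–Bott property at $0$ from $\Gamma\equiv0$.

**Rebjock and Boumal [RB, §2]** remove analyticity, for local minima of $C^2$ functions in finite dimensions. They show that the gradient aligns with the dominant eigenspace of the Hessian, and then identify the set of minimizers with the zero set of a projected gradient. The alignment is obtained by comparison with a nearest minimizer. This needs control of the Hessian spectrum along the minimizers. It also needs a bound on the distance to them, which comes from gradient flow or from Ekeland's variational principle.

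### 1.3 What is new

The new step is a direct proof of an alignment estimate, Lemma 2 below. From $x$, take a step of size $\|M(x)\|$ along a vector $v\in K$. The gradient hardly changes, so (Ł) bounds the change in $f$ by about $2c\|M(x)\|^2$, whatever $v$ is. To leading order, that change is linear in $v$. A linear function with a bound independent of $v$ must vanish.

This argument replaces the construction and analysis of the reduced function in [F] and [AH]. It also replaces the distance and spectral estimates in [RB], since it never has to locate another critical point.

The simpler proof also gives more. It covers $C^2$ functions at arbitrary critical points, and it removes the Fredholm hypothesis on Hilbert spaces (Theorem 3). To my knowledge both extensions are new.

The plan of combining an alignment estimate with a projected gradient equation is that of [RB]. The projected equation itself is classical; in this subject see Simon [S] and Chill [C]. Taking a step proportional to the gradient is the familiar device behind Glaeser's inequality [G].

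Apart from calculus and basic linear functional analysis, we use only the inverse function theorem [Z, Theorem 4.F and Corollary 4.37]: *a $C^r$ map between Banach spaces whose derivative at a point is bijective is a $C^r$ diffeomorphism near that point.* This includes $r=\omega$.

Section 2 is the entire proof of Theorem 1. It does not depend on the later sections.

## 2. The proof

**Lemma 2.** *Assume (Ł). For every $v\in K$ and $\varepsilon>0$,*
$$|\langle v,M(x)\rangle|\le\varepsilon\,\|M(x)\|\qquad\text{for all }x\text{ near }0.$$

*Proof.* Put $m=\|M(x)\|$. As $x\to0$, the segment from $x$ to $x+mv$ shrinks to $0$. Since $M'$ is continuous and $M'(0)v=0$,
$$\eta:=\max_{0\le t\le m}\|M'(x+tv)v\|\longrightarrow0 .$$
By the mean value inequality, $\|M(x+tv)-M(x)\|\le\eta m$ for $0\le t\le m$. Insert this in
$$f(x+mv)-f(x)=\int_0^m\langle v,M(x+tv)\rangle\,dt,$$
and apply (Ł) at both ends of the segment:
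$$
\begin{aligned}
m\,|\langle v,M(x)\rangle|
&\le|f(x)|+|f(x+mv)|+\|v\|\,\eta\, m^2\\
&\le\bigl(c+c(1+\eta)^2+\|v\|\,\eta\bigr)\,m^2 .
\end{aligned}
$$
The coefficient of $m^2$ tends to $2c$. Hence
$$|\langle v,M(x)\rangle|\le3c\,\|M(x)\|\qquad\text{for all }x\text{ near }0, \tag{3}$$
the case $m=0$ being trivial. The neighborhood depends on $v$, but the constant $3c$ does not. Applying (3) to the vector $(3c/\varepsilon)v\in K$ proves the lemma. ∎

*Proof of Theorem 1.*

**Step 1: projections.** Let $v_1,\dots,v_d$ be a basis of $K$. Since $Y$ separates the points of $K$, the restriction map $Y\to K^*$ is onto. Choose $e_1,\dots,e_d\in Y$ with $\langle v_i,e_j\rangle=\delta_{ij}$. Then
$$\pi u=\sum_i\langle u,e_i\rangle v_i,\qquad Py=y-y\circ\pi=y-\sum_i\langle v_i,y\rangle e_i$$
are bounded projections of $X$ onto $K$ and of $Y$ onto $K^\perp$. By (1), $\operatorname{Ran}A\subset K^\perp$. Both spaces have codimension $d$ in $Y$, the first because $A$ has index zero. So $\operatorname{Ran}A=K^\perp$.

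**Step 2: $M$ and $PM$ have the same zeros near $0$.** Lemma 2, applied to $v_1,\dots,v_d$, gives
$$\|M(x)-PM(x)\|\le\tfrac12\|M(x)\| \tag{4}$$
for $x$ near $0$. For such $x$, the equation $PM(x)=0$ forces $M(x)=0$.

**Step 3: a chart.** Consider the $C^r$ map
$$\Phi:U\to K^\perp\times K,\qquad \Phi(x)=(PM(x),\pi x).$$
Its derivative $\Phi'(0)=(A,\pi)$ is bijective, because $A$ maps onto $K^\perp$ and $\pi$ is the identity on $\ker A$. So $\Phi$ maps an open neighborhood $V$ of $0$, on which (4) holds, diffeomorphically onto a ball $B$ centered at $0$. By Step 2,
$$\Phi(S)=B\cap(\{0\}\times K).$$
Thus $S$ is a connected $C^r$ submanifold. For $x\in S$, the bijectivity of $\Phi'(x)=(PM'(x),\pi)$ gives
$$T_xS=\ker PM'(x),\qquad \pi(T_xS)=K,\qquad \operatorname{Ran}PM'(x)=K^\perp. \tag{5}$$

**Step 4: the Hessian along $S$.** Let $x\in S$. Since $M$ vanishes on $S$,
$$T_xS\subset\ker M'(x)\subset\ker PM'(x)=T_xS.$$
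This is the first identity in (2). By (1), it implies $\operatorname{Ran}M'(x)\subset(T_xS)^\perp$.

Conversely, let $y\in(T_xS)^\perp$. By (5), there is $u\in X$ such that $z=y-M'(x)u$ satisfies $Pz=0$, that is, $z=z\circ\pi$. As $z$ vanishes on $T_xS$, it vanishes on $\pi(T_xS)=K$. Hence $z=z\circ\pi=0$, and $y=M'(x)u$. ∎

## 3. Removing the Fredholm hypothesis

The same proof handles infinite-dimensional kernels.

**Theorem 3.** *Let $Y=X^*$. Assume that (Ł) holds and that $K$ has a closed complement in $X$. Assume also that either $\operatorname{Ran}A=K^\perp$ or $X$ is reflexive. Then the conclusion of Theorem 1 holds. In particular, on a Hilbert space, (Ł) alone implies that conclusion.*

*Proof.* Suppose first that $\operatorname{Ran}A=K^\perp$. Let $\pi$ be a bounded projection onto $K$, and put $Py=y-y\circ\pi$.

Fix $n\ge1$. In the proof of Lemma 2, we have
$$\|M'(x+tv)v\|\le\|M'(x+tv)-A\|\,\|v\|,$$
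so $\eta\to0$ uniformly over $v\in K$ with $\|v\|\le n$. Therefore (3) holds for all these $v$ on a single neighborhood of $0$. On that neighborhood,
$$\|M(x)-PM(x)\|=\|M(x)\circ\pi\|\le\frac{3c\|\pi\|}{n}\,\|M(x)\|.$$
For large $n$ this gives (4). Steps 3 and 4 now apply word for word.

It remains to show that $\operatorname{Ran}A=K^\perp$ when $X$ is reflexive. (For quadratic forms on Hilbert spaces, compare [HJ].) Put $q(u)=\langle u,Au\rangle$. Apply (Ł) at $tu$, divide by $t^2$, and let $t\downarrow0$. This gives
$$|q(u)|\le2c\|Au\|^2.$$
The identity $4\langle u,Aw\rangle=q(u+w)-q(u-w)$ then gives $|\langle u,Aw\rangle|\le4c$ whenever $\|Au\|,\|Aw\|\le1$. By scaling,
$$|\langle u,y\rangle|\le4c\,\|Au\|\,\|y\|\qquad(u\in X,\ y\in\operatorname{Ran}A). \tag{6}$$

By symmetry, the vectors annihilated by all of $\operatorname{Ran}A$ are exactly those of $K$. Reflexivity and the Hahn–Banach theorem show that $\operatorname{Ran}A$ is dense in $K^\perp$. So (6) holds for all $y\in K^\perp$. Taking the supremum over the unit ball of $K^\perp$ gives $\operatorname{dist}(u,K)\le4c\|Au\|$. Hence $\operatorname{Ran}A$ is closed, and equals $K^\perp$. ∎

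## 4. The hypotheses for general gradient maps

Theorem 1 differs from the wording of [F, Theorem 2] in three places. This section shows why each change is needed. None of them affects [F, Theorem 1].

### 4.1 The range condition

As printed, [F, Definition 1.9] requires $\operatorname{Ran}M'(x)=Y$. For an operator of index zero this forces a trivial kernel, so it already fails for $f(s,t)=s^2$ on $\mathbb K^2$. We have used the condition in (2). It agrees with [F, Definition 1.5] and with the discussion after [F, Theorem 2], in which the range has a complement isomorphic to the kernel.

### 4.2 Separation

The separation condition holds whenever $Y$ separates the points of $X$. It follows from the hypotheses of [FM, Theorem 2] and from those of [AH, §2], but it is not stated in [F, Theorem 2]. When it fails, even the implication from (Ł) to $T_0S=K$ is either trivial or false.

**Proposition 4.** *Let $A:X\to Y$ be a symmetric Fredholm operator of index zero, and suppose that $Y$ does not separate the points of $K=\ker A$.*

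*(a) If $K^\perp=Y$, then every $f$ as in §1.1 with $M'(0)=A$ has critical set equal to $K$ near $0$, and $M'=A$ along this set.*

*(b) If $K^\perp\ne Y$, then there is a cubic polynomial $f$ as in §1.1, with $M:X\to Y$ polynomial and $M'(0)=A$, which satisfies (Ł) on $X$ and whose critical set is a hyperplane of $K$.*

*Proof.* (a) We have $\langle v,M(x)\rangle=0$ for all $v\in K$. So, near $0$, both $f$ and $M$ are invariant under translations in $K$. On a closed complement of $K$, the operator $A$ is bounded below. Hence $M(z)=Az+o(\|z\|)$ is nonzero for small nonzero $z$ in that complement. Both claims follow.

(b) The codimension of $K^\perp$ is less than $\dim K$, which is the codimension of $\operatorname{Ran}A$. Choose $h\in K^\perp\setminus\operatorname{Ran}A$ and $\lambda\in Y\setminus K^\perp$. Put
$$f(x)=\tfrac12\langle x,Ax\rangle+\lambda(x)^2h(x),$$
so that
$$M(x)=Ax+\lambda(x)^2\,h+2\lambda(x)h(x)\,\lambda .$$
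Below, $C$ denotes constants independent of $x$. The sum $\operatorname{Ran}A\oplus\mathbb Kh\oplus\mathbb K\lambda$ is direct and $\operatorname{Ran}A$ is closed, so
$$\|Ax\|+|\lambda(x)|^2\le C\|M(x)\|.$$
The critical set is therefore $K\cap\ker\lambda$. Both $Ax$ and $h$ vanish on $K$, and $\operatorname{dist}(x,K)\le C\|Ax\|$. Hence
$$|f(x)|\le C\|Ax\|\bigl(\|Ax\|+|\lambda(x)|^2\bigr)\le C\|M(x)\|^2.\qquad∎$$

Case (b) does occur. Take $X=\ell^1\oplus\mathbb K^2$, write $\mathbf 1=(1,1,\dots)$, and let
$$Y=\{(u+a\mathbf 1,\,b,\,0):u\in\ell^1,\ a,b\in\mathbb K\}\subset\ell^\infty\oplus\mathbb K^2,$$
with norm $\|u\|_1+|a|+|b|$. Put
$$f(u,t,s)=\tfrac12\sum_n u_n^2+t^2\sum_n u_n .$$
Then $M(u,t,s)=(u+t^2\mathbf 1,\ 2t\sum_n u_n,\ 0)$, and
$$|f|\le\tfrac12(\|u\|_1+|t|^2)^2\le\tfrac12\|M\|^2.$$
The Hessian $A(u,t,s)=(u,0,0)$ has kernel and cokernel of dimension two. The critical set, however, is only the $s$-axis.

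### 4.3 Regularity

Feehan treats $M$ as a smooth or analytic map into $Y$ when he applies the implicit function theorem in the proof of [F, Theorem 5]. This is also the explicit hypothesis in [FM, Theorem 2] and [AH]. It would not suffice to assume that $f$ is analytic and that $M$ is merely continuous into $Y$.

To see this, take $X=\ell^1\oplus\ell^1$ over $\mathbb R$, with the sum norm, and put $w_n=e^{-n^2}$ for $n\ge1$. Let $Y\subset X^*$ consist of the sequences $(w_na_n,w_nb_n)_n$ with $(a,b)\in X$, normed by $\|(a,b)\|_X$. The function
$$f(s,t)=\sum_n w_n\,t_n\,\frac{\sin ns_n}{n}$$
is analytic, since $\sum_n w_ne^{nR}<\infty$ for every $R$. Its derivative
$$M(s,t)=\Bigl(w_nt_n\cos ns_n,\ w_n\frac{\sin ns_n}{n}\Bigr)_n$$
is continuous into $Y$ by dominated convergence. The Hessian $f''(0):(s,t)\mapsto(w_nt_n,w_ns_n)_n$ is an isometry of $X$ onto $Y$.

For $\|t\|_1\le1$,
$$|t_n|\le|t_n\cos ns_n|+|\sin ns_n|\le n\|M\|,\qquad \frac{|\sin ns_n|}{n}\le\|M\|.$$
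So (Ł) holds with $c=\sum_n nw_n$. Yet, if $\delta_n$ is the $n$th unit vector, the points $(\frac{\pi}{n}\delta_n,0)$ are critical and tend to $0$. Thus $0$ is not an isolated critical point, although $K=\{0\}$.
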